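\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\def\mal{\! \cdot \!}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Bor{{\mathcal B}}
\def\SL{{\rm SL}}

\begin{document}

\title[The general Hilbert-Mumford Criterion]
      {A short proof of the \\ general Hilbert-Mumford Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14L24,14L30}

\begin{abstract}
Hausen's Hilbert-Mumford Criterion produces good quotients by a
reductive group $G$ from $(T,2)$-maximal subsets, where $T \subset G$
is a maximal torus. We give a short proof, valid on every normal
complex variety. Its main step writes down affine neighbourhoods by
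applying root vectors to sections of line bundles. We also show that
the saturatedness clause of the original statement needs a correction,
and we prove the corrected clause.
\end{abstract}

\maketitle

\section{Statement of the results}

Consider a connected reductive group $G$ acting on a normal complex
variety $X$, and fix a maximal torus $T \subset G$ with normalizer $N$.
One would like to know the {\em good $G$-sets\/} of $X$, that is, the
invariant open subsets having a good quotient by $G$. The reduction
theorem of A.~Bia\l ynicki-Birula and J.~\'Swi\c{e}cicka~\cite{BBSw91}
says that a good $T$-set is a good $G$-set as soon as it is
$G$-invariant. So the problem is to make a given good $T$-set $U$
invariant, and the natural candidate is
$$
W(U) \; := \; \bigcap_{g \in G} g \mal U .
$$
The difficulty is to show that this infinite intersection is open and
that it still has a good quotient by $T$. For this one assumes $U$ to
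be maximal in a suitable sense.

An {\em $A_2$-variety\/} is a variety in which any two points have a
common affine neighbourhood. A good $T$-set $U$ is
{\em $(T,2)$-maximal\/} if $U \quot T$ is an $A_2$-variety and no
strictly larger good $T$-set with this property contains $U$ as a
{\em $T$-saturated\/} subset, i.e.~as a union of fibres of the quotient
map. For such $U$, the set $W(U)$ was shown to be a good $G$-set for
$X = \PP^n$ in~\cite[Thm.~C]{BBSw96}, for smooth projective $X$ with
infinite cyclic Picard group in~\cite[Cor.~6.3]{Sw}, and for all
$\QQ$-factorial $X$ by J.~Hausen~\cite[Thm.~1.1]{Ha03}.
Section~\ref{sec4} contains a new proof of Hausen's theorem, which does
not need $\QQ$-factoriality:

\begin{theorem}\label{main}
Let $G$ be a connected reductive group, $T \subset G$ a maximal torus
with normalizer $N$, and $X$ a normal complex $G$-variety. For every
$(T,2)$-maximal subset $U \subset X$ the following holds:
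\begin{enumerate}
\item $W(U)$ is open in $X$.
\item $W(U)$ has a good quotient $W(U) \to W(U) \quot G$.
\item $W(U)$ is $T$-saturated in the good $T$-set
  $U_N := \bigcap_{n \in N} n \mal U$. In particular, it is
  $T$-saturated in $U$ if $U$ is $N$-invariant.
\end{enumerate}
\end{theorem}

Item~(iii) differs from~\cite[Thm.~1.1]{Ha03}, where $W(U)$ is asserted
to be $T$-saturated in $U$ even if $U$ is not $N$-invariant. We do not
prove that assertion, because it is false:

\begin{proposition}\label{cubics}
Let $G = \SL_2$ act on the space $X = \PP^3$ of binary cubics. There is
a $(T,2)$-maximal $U \subset X$ such that $W(U)$ is not $T$-saturated
in $U$.
\end{proposition}

Hausen's proof lifts the problem to a quasiaffine torus bundle over
$X$, embeds this bundle equivariantly into a projective space, and then
invokes the case $X = \PP^n$ from~\cite{BBSw96} together with results
on toric quotients. We stay on $X$ and use none of this. Instead we
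look at the open set
$$
\widehat{U} \; := \; \bigcap_{B \in \Bor} B \mal U \; \supset \; U,
$$
where $\Bor$ is the finite set of Borel subgroups of $G$ containing $T$.

This is the {\em Borel envelope\/} of X.~Zhang~\cite{Zh}, whose paper
is the closest to ours. Zhang proves the analogue of
Theorem~\ref{main} for $N$-invariant sets that are maximal among
{\em all\/} good $T$-sets, as conjectured in~\cite[Conj.~12.1]{BB}.
The plan of showing $U = \widehat{U}$, deducing openness from
completeness of $G/B$, and obtaining saturatedness from a connectedness
argument is that of~\cite{Zh}. There, the quotient of $\widehat{U}$
comes from checking two valuative criteria and applying the existence
theorem for moduli spaces of algebraic stacks~\cite{AHH}. That method
does not address the $A_2$-property of $\widehat{U} \quot T$, without
which $(T,2)$-maximality cannot be applied.

What is new here is Proposition~\ref{envelope}: an invariant affine
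neighbourhood of any two points of $\widehat{U}$ can be written down
explicitly. This one construction gives the quotient of $\widehat{U}$,
its $A_2$-property, and saturatedness of $U$ in $\widehat{U}$. Apart
from standard facts on algebraic group actions, we quote only the
reduction theorem from which the problem started. It enters in the last
line of the proof, when $W(U)$ is already known to be a good $T$-set.

\section{Background on quotients}\label{sec2}

Varieties are complex, irreducible and separated. A {\em good
quotient\/} for an action of a reductive group $H$ on a variety $V$ is
an affine invariant morphism $\pi \colon V \to V \quot H$ onto a
separated algebraic space with structure sheaf
$(\pi_* \mathcal{O}_V)^H$. The reduction theorem reads as follows,
see~\cite[Cor.~5.2]{BBSw91} and~\cite[Sec.~1]{Ha03}:

\begin{theorem}\label{reduction}
If a normal $G$-variety has a good quotient by the maximal torus $T$,
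then it has a good quotient by $G$.
\end{theorem}

All other quotients in our proofs are quotients by $T$, and they are
varieties. Such a quotient $\pi \colon V \to V \quot T$ maps invariant
closed sets to closed sets, and disjoint ones to disjoint ones. Hence
an invariant open $V' \subset V$ is $T$-saturated if and only if
{\em it contains the closure in $V$ of each of its $T$-orbits}. In this
case $\pi(V')$ is open, and $V' \to \pi(V')$ is a good quotient. If $V$
is not yet known to have a good quotient, we take the condition on
orbit closures as the definition of $T$-saturatedness. Note also that
an invariant open set which meets $\overline{T \mal x}$ contains $x$.

\begin{definition}
A {\em chart\/} of a $T$-variety is a nonempty $T$-invariant affine
open subset. A $T$-variety has the {\em two-point property\/} if any
two of its points lie in a common chart.
\end{definition}

Criteria of the following kind are known, compare~\cite{BBSw97}
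and~\cite[Prop.~1.2]{Ha02}. We include a proof.

\begin{lemma}\label{twopoint}
A $T$-variety $V$ has a good quotient with $V \quot T$ an $A_2$-variety
if and only if it has the two-point property.
\end{lemma}

\begin{proof}
The condition is necessary because quotient maps are affine. Suppose
that it holds. As $V \times V$ is noetherian, finitely many charts
$V_i$ suffice for all pairs of points. Let
$\pi_i \colon V_i \to V_i \quot T$ be their quotients.

For $Z \subset V$ closed and invariant, let $Z^*$ be the set of points
whose orbit closure meets $Z$. We claim that $Z^*$ is closed. The
points of $V_i$ whose orbit closure meets $Z \cap V_i$ form the closed
subset $Z_i := \pi_i^{-1}(\pi_i(Z \cap V_i))$ of $V_i$. Given
$x \notin Z^*$, intersect the sets $V_i \setminus Z_i$ over all $i$
with $x \in V_i$. This neighbourhood of $x$ misses $Z^*$, because every
point of $Z$ lies in one of these $V_i$. The claim follows.

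Now let $x,y \in V$. Choose closed orbits $O_x$ and $O_y$ in their
orbit closures, choose $V_i \supset O_x \cup O_y$, and put
$Z := V \setminus V_i$. The invariant closed subsets $Z^* \cap V_i$ and
$O_x \cup O_y$ of $V_i$ are disjoint, so some
$\varphi \in \mathcal{O}(V_i)^T$ equals $0$ on the first and $1$ on the
second. The chart $\{\varphi \ne 0\} \subset V_i$ contains $x$ and $y$.
It is $T$-saturated in $V$, since the closure of any of its orbits
stays in $V_i$, and $\varphi$ is constant on that closure.

Thus finitely many $T$-saturated charts suffice for all pairs of
points. The intersection of two of them is $T$-saturated in both, so
their quotients glue to a prevariety $Y$. Any two points of $Y$ have a
common affine neighbourhood. In particular $Y$ is separated, and
$V \to Y$ is the required quotient.
\end{proof}

\section{Charts of the Borel envelope}\label{sec3}

Let $G$, $T$ and $X$ be as in Theorem~\ref{main}. We show that the
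two-point property passes from $U$ to $\widehat{U}$. For $B \in \Bor$,
write $R(B)$ for its set of roots and $B^- \in \Bor$ for the opposite
Borel subgroup. For each root $\alpha$, fix a root vector $E_\alpha$ in
the Lie algebra of $G$.

By a {\em section\/} we mean a global section $s$ of a $G$-linearized
line bundle on some $G$-invariant open subset of $X$, and $X_s$ denotes
the set where $s$ is defined and nonzero. Products of sections are
formed on the intersection of their domains. Recall that every line
bundle on a normal $G$-variety has a $G$-linearizable power, and that
the sections of a linearized bundle form a rational $G$-module,
see~\cite[2.4, 2.5]{KKLV}. We call $s$ {\em homogeneous of weight
$\chi$\/} if $t \mal s = \chi(t) s$ for all $t \in T$. Then $X_s$ is
$T$-invariant, and $E_\alpha s$ is homogeneous of weight
$\chi + \alpha$.

\begin{remark}\label{sums}
Let $s$ be a linear combination of sections $s_0, \ldots, s_r$ of one
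bundle. If all $X_{s_i}$ are affine, then so is $X_s$. Indeed, the
morphism $[s_0 : \ldots : s_r] \colon \bigcup X_{s_i} \to \PP^r$ is
affine, and for $s \ne 0$ the set $X_s$ is the preimage of the
complement of a hyperplane.
\end{remark}

We need one lemma on sections and one on roots. The first begins with
an argument of Sumihiro~\cite[Lemma~8]{Su}; see
also~\cite[Sec.~2]{Ha04}.

\begin{lemma}\label{sections}
For every chart $A \subset X$ there is a homogeneous section $f$,
defined on $G \mal A$, with $X_f = A$. For each $B \in \Bor$, the set
$B \mal A$ is the union of the sets $X_s$ with
$$
s \; = \; E_{\alpha_1} \cdots E_{\alpha_r} f,
\qquad r \ge 0, \quad \alpha_1, \ldots, \alpha_r \in R(B),
$$
and all these $X_s$ are affine.
\end{lemma}

\begin{proof}
As $A$ is affine, $X \setminus A$ is the support of an effective Weil
divisor $D$. After passing to a multiple, $\mathcal{O}(D)$ is
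$G$-linearizable on the smooth locus of $X$. Then $D$ is linearly
equivalent to each $g \mal D$, and hence principal on each $g \mal A$.
So $D$ is Cartier on $G \mal A$. Linearize a multiple of it there, and
let $f$ be the canonical section. Then $X_f = A$. The function
$(t,x) \mapsto (t \mal f)(x)/f(x)$ is a unit in the Laurent polynomial
ring $\mathcal{O}(T \times A)$ over the domain $\mathcal{O}(A)$, and it
equals $1$ for $t=1$. Thus it is a character of $T$, and $f$ is
homogeneous.

The listed sections $s$ span the smallest subspace that contains $f$
and is stable under the Lie algebra of $B$. Since $B$ is connected,
this is also the span of the translates $b \mal f$, $b \in B$. Both
remaining claims now follow from $X_{b \cdot f} = b \mal A$ and
Remark~\ref{sums}.
\end{proof}

\begin{lemma}\label{roots}
For each $B \in \Bor$, let $S_B$ be a finite, possibly empty, sequence
of roots in $R(B)$, and let $\gamma_B$ be its sum. Then there are a
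subset $J \subset \Bor$ and integers $m_B > 0$, $B \in J$, such that
\begin{enumerate}
\item $\sum_{B \in J} m_B \gamma_B = 0$,
\item for every $C \in \Bor$ there is a $B \in J$ with
  $S_B \subset R(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the convex cone generated by the $\gamma_B$ in the
rational character space of $T$. Choose a linear form $\mu$ which is
nonnegative on $\sigma$ and cuts out its smallest face
$\sigma \cap (-\sigma)$. Put $J := \{B ; \ \mu(\gamma_B) = 0\}$. This
face is a vector space, and it is generated as a cone by the
$\gamma_B$ with $B \in J$. So $-\sum_{B \in J} \gamma_B$ is a
nonnegative rational combination of these $\gamma_B$, which gives~(i).

Given $C$, choose a linear form $\nu$ that is positive on $R(C)$. For
large $l$, the form $\nu - l\mu$ vanishes on no root, so the roots on
which it is positive are those of some $B \in \Bor$; moreover
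$\mu \le 0$ on $R(B)$. Since $\mu(\gamma_B) \ge 0$, the form $\mu$
vanishes on every member of $S_B$. Hence $B \in J$, and $\nu$ is
positive on $S_B$. The latter means $S_B \subset R(C)$.
\end{proof}

\begin{proposition}\label{envelope}
Let $U \subset X$ be a $T$-invariant open subset with the two-point
property. Then $\widehat{U}$ has the two-point property, and $U$ is
$T$-saturated in $\widehat{U}$.
\end{proposition}

\begin{proof}
Let $x,y \in \widehat{U}$. For each $B \in \Bor$, both $B \mal x$ and
$B^- \mal y$ meet $U$, so they meet a common chart $A_B \subset U$. Let
$f_B$ be the section that Lemma~\ref{sections} attaches to $A_B$.
Because of $x \in B \mal A_B$ and $y \in B^- \mal A_B$, that lemma
provides sections
$$
h_B \; = \; E_{\alpha_1} \cdots E_{\alpha_r} f_B,
\qquad
k_B \; = \; E_{-\beta_1} \cdots E_{-\beta_{q}} f_B,
\qquad
\alpha_i, \beta_j \in R(B),
$$
such that $X_{h_B}$ and $X_{k_B}$ are charts containing $x$ and $y$
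respectively. Let $S_B$ be the sequence of all $\alpha_i$ and
$\beta_j$. Its sum $\gamma_B$ is the weight of $h_B$ minus the weight
of $k_B$. With $J$ and $m_B$ as in Lemma~\ref{roots}, put
$$
h \; := \; \prod_{B \in J} h_B^{m_B},
\qquad
k \; := \; \prod_{B \in J} k_B^{m_B}.
$$
Here $J \ne \emptyset$ by~\ref{roots}~(ii). Both products are sections
of the same bundle, defined at $x$ and $y$, and by~\ref{roots}~(i) they
have the same weight. As finite intersections of charts, $X_h \ni x$
and $X_k \ni y$ are charts.

Given $C \in \Bor$, take $B \in J$ with $S_B \subset R(C)$.
Lemma~\ref{sections}, applied to $A_B$ and the groups $C$ and $C^-$,
gives
$$
X_h \; \subset \; X_{h_B} \; \subset \; C \mal U,
\qquad
X_k \; \subset \; X_{k_B} \; \subset \; C^- \mal U .
$$
Since $C$ was arbitrary, $X_h \cup X_k \subset \widehat{U}$. For
general $c \in \CC$, the homogeneous section $h + ck$ vanishes neither
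at $x$ nor at $y$. By Remark~\ref{sums}, the set
$X_{h+ck} \subset X_h \cup X_k$ is then a chart of $\widehat{U}$
containing both points.

For saturatedness, suppose in addition that $y \in U$ and
$x \in \overline{T \mal y}$. Then we can choose $A_B \ni y$ and
$k_B = f_B$ for all $B$, so that $X_k \subset U$. The chart $X_h$
contains $x$, hence also $y$. The function $k/h$ is regular and
$T$-invariant on $X_h$, so it takes the same value at $x$ as at $y$.
This value is nonzero, and therefore $x \in X_k \subset U$.
\end{proof}

\section{Proofs of the results}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{twopoint} and Proposition~\ref{envelope}, the set
$\widehat{U}$ is a good $T$-set whose quotient is an $A_2$-variety, and
$U$ is $T$-saturated in it. So maximality of $U$ gives
\begin{equation}\label{key}
U \; = \; \bigcap_{B \in \Bor} B \mal U .
\end{equation}

We prove~(i). By~(\ref{key}), the complement $G \mal (X \setminus U)$
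of $W(U)$ is the union of the finitely many sets
$G \mal (X \setminus B \mal U)$. Each of them is closed, because
$X \setminus B \mal U$ is closed and $B$-invariant, and $G/B$ is
complete.

We turn to~(iii). The finitely many sets $n \mal U$, $n \in N$, have
the two-point property, hence so has their intersection $U_N$. By
Lemma~\ref{twopoint}, it is a good $T$-set. Let $x \in W(U)$ and
$y \in U_N \cap \overline{T \mal x}$. We must show
$G \mal y \subset U$.

The normalization of $\overline{T \mal x}$ is a toric variety, so each
of its orbits is reached by a one-parameter subgroup,
see~\cite[Sec.~2.3, 3.1]{Fu}. After replacing $x$ with a $T$-translate,
we thus have $y = \lim_{t \to 0} \lambda(t) \mal x$ for some
$\lambda \colon \CC^* \to T$. Let $P$ be the group of all $p \in G$ for
which $\bar{p} := \lim_{t \to 0} \lambda(t) p \lambda(t)^{-1}$ exists.
It is a parabolic subgroup containing $T$, in particular connected, and
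$p \mapsto \bar{p}$ is a morphism, see~\cite[Sec.~8.4, 13.4]{Sp}. Since
$\lambda$ fixes $y$, every $p \in P$ satisfies
\begin{equation}\label{limits}
\lim_{t \to 0} \lambda(t) \mal p \mal x
\; = \; \bar{p} \mal y \; = \;
\lim_{t \to 0} \lambda(t) \mal p \mal y .
\end{equation}

Let $F$ be the set of all $z \in U_N$ for which
$\lim_{t \to 0} \lambda(t) \mal z$ exists in $U_N$. It is closed in
$U_N$. Indeed, $U_N$ is covered by $T$-saturated charts, and in such a
chart $F$ is the common zero set of the regular functions $\varphi$
satisfying $\varphi(\lambda(t) \mal z) = t^d \varphi(z)$ with some
$d < 0$. We have $P \mal x \subset W(U) \subset U_N$, and the first
equality of~(\ref{limits}) gives
$$
\{ p \in P ; \ p \mal x \in F \}
\; = \;
\{ p \in P ; \ \bar{p} \mal y \in U_N \}.
$$
The left side is closed in $P$, while the right side is open and
contains $1$. So both equal $P$. As $U_N$ is open and $T$-invariant,
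the second equality of~(\ref{limits}) now yields
$P \mal y \subset U_N$, that is, $NP \mal y \subset U$. By the Bruhat
decomposition, $G = BNP$ holds for every $B \in \Bor$. Hence $G \mal y$
lies in every $B \mal U$, and by~(\ref{key}) it lies in $U$.

Finally, (i) and~(iii) show that the $G$-invariant open set $W(U)$ has
a good quotient by $T$. So~(ii) follows from Theorem~\ref{reduction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cubics}]
Write binary cubics as $a_0u^3 + a_1u^2v + a_2uv^2 + a_3v^3$. The
diagonal torus $T \subset \SL_2$ acts on $\PP^3$ by
$$
t \mal [a_0 : a_1 : a_2 : a_3]
\; = \;
[t^{-2}a_0 : a_1 : t^2a_2 : t^4a_3].
$$
For the weights $-2,0,2,4$, the ring of invariants is generated by
$a_1$, $a_0a_2$ and $a_0^2a_3$. Let $U$ be the corresponding set of
semistable points, where not all three vanish. Its good quotient is the
weighted projective plane $\PP(1,2,3)$. This is an $A_2$-variety, and
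being complete it is not a proper open subset of any variety. So $U$ is
$(T,2)$-maximal.

The complement of $U$ consists of $u^3$ and the cubics divisible by
$v^2$. Hence $W(U)$ contains every cubic with three distinct roots, for
example $x = u^2v + uv^2$. The point $\lim_{t \to 0} t \mal x = u^2v$
belongs to $U$. It does not belong to $W(U)$, because its $G$-translate
$uv^2$ lies outside $U$.
\end{proof}

\begin{remark}
In~\cite{Ha03}, saturatedness of $W(U)$ in $U$ is derived from the same
assertion for arbitrary maximal good $T$-sets of $\PP^n$, which the
above example refutes as well. The toric
application~\cite[Cor.~1.2]{Ha03} is not affected. Its proof uses the
clause only to see that a set $V \subset W(U)$ which is $T$-saturated
in $U$ is also $T$-saturated in $W(U)$, and this is clear from the
description by orbit closures.
\end{remark}

\end{document}
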